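\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\J}{\textup{J}}
\newcommand{\supp}[1]{\textup{supp}(#1)}
\newcommand{\dfn}[1]{{\bf \emph{#1}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Diametric Theorem for Non-Binary Constant-Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The code-anticode bound for non-binary constant-weight codes requires the size of a largest anticode with
length $n$, weight $w$, and diameter $D$ over $q$ symbols. We determine this size for all $n$, $w$, and $D$
when $q$ is at least an absolute constant $C$, and for every $q \geq 3$ when $D \leq qn/C$. It is attained by
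the words of weight $w$ in a product of a Hamming ball and a full Hamming space. As a consequence, the diameter
perfect constant-weight codes are characterized when $n$ is at least a constant times $w^2$, and when $q$ is at
least a constant times $n$.
\end{abstract}

\section{Introduction}

Let $\J_q(n,w)$, $q \geq 3$, be the set of words of length $n$ and weight $w$ over $\Z_q$, with the Hamming
distance. An \dfn{anticode} with \dfn{diameter} $D$ is a set of words whose distances are at most~$D$.
Etzion~\cite{Etz22} extended the code-anticode bound of Delsarte~\cite{Del73} to this space: a code $\cC$ with
minimum distance $D+1$ and an anticode $\cA$ with diameter $D$ satisfy
\begin{equation}
\label{eq:bound}
\abs{\cC} \cdot \abs{\cA} \leq \binom{n}{w}(q-1)^w .
\end{equation}
A code which attains equality is \dfn{$D$-diameter perfect}. Six families of such codes, [{\bf F1}]--[{\bf F6}],
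and four families of maximum size anticodes are given in~\cite{Etz22}. There, an anticode is shown to be of
maximum size by exhibiting a matching code. Problems 9 and 12 of~\cite{Etz22} ask when these anticodes are
of maximum size and what the maximum size is in general. Problem 8 asks whether there are other diameter
perfect codes.

In the Johnson scheme and in the Hamming scheme the largest anticodes were found by Ahlswede and
Khachatrian~\cite{AhKh97,AhKh98}. In $\J_q(n,w)$ two limits were settled. Shi, Xia, and Krotov~\cite{SXK23}
treated $D \geq w$ when $q$ is large in terms of $n$ and $w$, and found two more families of codes, [{\bf F5$'$}]
and [{\bf F5$''$}]. Wang, Etzion, Krotov, and Shi~\cite{WEKS26} treated lengths which are large in terms of $q$
and $w$, with a threshold that is exponential in $w$. They also showed that the best anticode changes with the
alphabet size. The general problem is recorded as open in~\cite[Section 5.3]{ABCR26}.

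In this paper we solve the problem whenever $qn \geq CD$, where $C$ is an absolute constant. Thus, apart from
finitely many alphabets, it is solved for every length, weight, and diameter. For each remaining alphabet it
is solved for all weights when the diameter is at most a fixed fraction of the length, and for all diameters when
$n \geq Cw$. The constant is effective but large, and we do not estimate it. The range $q<C$, $D>qn/C$ is not
settled here.

Several classical ideas are used. The compressions are those of~\cite{AhKh98,EKR61}. Lemma~\ref{lem:window} is a
two-parameter form of Frankl's lattice path lemma for shifted families (see~\cite{Fra87}). The exchange in
Theorem~\ref{thm:dense} is modelled on the generating set method of~\cite{AhKh97}. The main proof follows the
usual plan of a stability argument: a largest anticode is shown to be close to a candidate, and words outside
the candidate are then shown to cost more than they add.

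The paper has five further sections. In Section~\ref{sec:prelim}, the anticodes are defined and the main theorem
is stated. In Section~\ref{sec:compress}, a largest anticode is compressed and large diameters are handled. In
Section~\ref{sec:main}, the main theorem is proved. In Section~\ref{sec:codes}, it is applied to diameter perfect
codes. Section~\ref{sec:conclude} lists the problems which remain.

\section{The Anticodes and Preliminaries}
\label{sec:prelim}

Throughout, $q \geq 3$, $g \triangleq q-1$, $1 \leq w \leq n$, and $[a] \triangleq \{1,\ldots,a\}$. Let $N(D)$ be
the maximum size of an anticode with diameter $D$ in $\J_q(n,w)$.

\begin{definition}
A \dfn{window} is a pair $W=(a,b)$ of integers between $0$ and $n$. It is \dfn{proper} if $b \leq a$.
For $x \in \J_q(n,w)$ let
$$
u \triangleq \abs{\{ i \leq b : x_i \neq 1\}}, \quad v \triangleq \abs{\{ i>a : x_i \neq 0\}}, \quad
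R_W(x) \triangleq a-b+2u+2v .
$$
Let $\cK_W(D) \triangleq \{ x \in \J_q(n,w) : R_W(x) \leq D \}$, and let $M(D)$ be the maximum of $\abs{\cK_W(D)}$
over the proper windows.
\end{definition}

A proper window splits the coordinates into the \dfn{blocks} $P=[b]$, $F=[a] \setminus [b]$, and
$Z=[n] \setminus [a]$, of sizes $b$, $f \triangleq a-b$, and $c \triangleq n-a$. A word of $\cK_W(D)$ is
unrestricted on $F$, and on $P \cup Z$ it is within distance $(D-f)/2$ of $1^b0^c$. Hence $\cK_W(D)$ is an anticode
with diameter $D$, and $N(D) \geq M(D)$. It consists of the words of weight $w$ in an anticode of the kind used
in~\cite{AhKh98}. If $P$ holds $j$ zeros and $i$ symbols larger than 1, then counting gives
$$
\abs{\cK_W(D)} = \sum_{2(i+j+v) \leq D-f} \binom{b}{j}\binom{b-j}{i}\binom{c}{v}\binom{f}{w-b+j-v}
(q-2)^i (q-1)^{w-b+j} .
$$
Our main result is the following.

\begin{theorem}
\label{thm:main}
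There is an absolute constant $C$ such that $N(D)=M(D)$ whenever $q \geq 3$ and $qn \geq CD$. In particular, if
$q \geq C$, then $N(D)=M(D)$ for all $n$, $w$, and $D$.
\end{theorem}

For $D=0$ the window $(w,w)$ is optimal. For $D \geq \min\{n,2w\}$ one of the windows $(n,0)$, $(0,0)$ gives the
whole space. We therefore assume from now on that $1 \leq D < \min\{n,2w\}$.

For a proper window, let $z_P$ and $z_F$ be the numbers of zeros of a word in $P$ and in $F$, and let
$z \triangleq z_P+z_F$. Then $z_P \leq u$ and
\begin{equation}
\label{eq:z}
z=a-w+v, \qquad R_W(x)=2w-a-b+2(u+z).
\end{equation}
The \dfn{type} of the word is $(u,v,z_P,z_F)$. It is preserved by permuting the coordinates of a block, and by
permuting the nonzero symbols in a coordinate outside $P$. Arguments ``by symmetry'' refer to these maps.

\begin{lemma}
\label{lem:basic}
If $a<b$, then $R_{(a,b)} \geq R_{(b,a)}$. Hence $\abs{\cK_W(E)} \leq M(E)$ for every window $W$ and every $E$.
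If $W$ is proper and $k \leq f$, then $\abs{\cK_W(E)} \leq q^k M(E-k)$.
\end{lemma}
\begin{proof}
A coordinate $a<i \leq b$ contributes 1 or 3 to $R_{(a,b)}$, and 1 to $R_{(b,a)}$. The other coordinates
contribute equally to both. If $f \geq 1$, then sorting the words by their symbol in one coordinate of $F$ gives,
by symmetry, $\abs{\cK_W(E)} = |\cK_{(a-1,b)}(E-1)| + g|\cK_{(a,b+1)}(E-1)|$. The last claim follows by induction.
\end{proof}

A proper window has four \dfn{rays}. Each ray is a sequence of coordinates, some of which are \dfn{marked} by a
given word $x$.
\begin{center}
\begin{tabular}{c|l|c|c}
ray & coordinates & $i$ is marked if & window after $\ell$ steps \\ \hline
1 & $b,b-1,\ldots,1$ & $x_i \neq 1$ & $(a,b-\ell)$ \\
2 & $b+1,b+2,\ldots,n$ & $x_i=1$ & $(a,b+\ell)$ \\
3 & $a+1,a+2,\ldots,n$ & $x_i \neq 0$ & $(a+\ell,b)$ \\
4 & $a,a-1,\ldots,1$ & $x_i=0$ & $(a-\ell,b)$
\end{tabular}
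\end{center}
Let $m_x(\ell)$ be the number of marks among the first $\ell$ coordinates of the ray under discussion. Any
window $W'$ is reached from $W$ by $\ell_1$ steps on ray 1 or 2 and $\ell_2$ steps on ray 3 or 4. We write
$\|W'-W\|=\ell_1+\ell_2$. By the definition of $R_W$,
\begin{equation}
\label{eq:move}
R_{W'}(x)=R_W(x)+\bigl(\ell_1-2m_x(\ell_1)\bigr)+\bigl(\ell_2-2m_x(\ell_2)\bigr).
\end{equation}

Finally, let $B(\rho)$ be the maximum, over $A \subseteq [n]$, of the number of $w$-subsets $S \subseteq [n]$ with
$\abs{S \triangle A} \leq \rho$. Since $R_{(a,0)}(x)=w+\abs{\supp{x} \triangle [a]}$, we have
\begin{equation}
\label{eq:B}
\max_a |\cK_{(a,0)}(E)| = g^w B(E-w).
\end{equation}
For $t=w-\rho$, the condition $\abs{S \cap [t+2i]} \geq t+i$ means that $\abs{S \triangle [t+2i]} \leq \rho$. So
the complete intersection theorem can be stated as follows.

\begin{theorem}[\cite{AhKh97}]
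\label{thm:AK}
For $0 \leq \rho<w$, a largest family of $w$-subsets of $[n]$ in which any two subsets share at least $w-\rho$
points has size $B(\rho)$.
\end{theorem}

\section{Compressed Anticodes}
\label{sec:compress}

Rank the symbols by $h(1)=2$, $h(0)=0$, and $h(\xi)=1$ for $\xi \geq 2$. Let
$$
d^*(x,y) \triangleq n-\abs{\{ i : x_i=y_i \in \{0,1\} \}} \geq d(x,y).
$$

\begin{lemma}
\label{lem:compress}
There is an anticode $\cA$ of size $N(D)$ with the following properties.
\begin{enumerate}
\item $d^*(x,y) \leq D$ for all $x,y \in \cA$, including $x=y$.
\item If $x \in \cA$, $i<j$, and $h(x_i)<h(x_j)$, then interchanging $x_i$ and $x_j$ gives a word of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximum size anticode with as many ones as possible. Fix $i$ and $\xi \geq 2$. In each word with $x_i=\xi$
change this symbol to 1, unless the resulting word $x'$ is already present. Let $x$ be changed and $y$ unchanged.
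If $y_i=\xi$, then $y'$ is present and $d(x',y)=d(x,y')$. Otherwise $d(x',y) \leq d(x,y)$. So the diameter
remains at most $D$, and by our choice no word is changed. Hence any symbols larger than 1 in a word $x$ can be
changed to 1 without leaving the anticode. Doing this for those which $x$ shares with $y$ proves Property 1.

Among the sets of size $N(D)$ with Property 1, take one which minimizes $\sum_x \sum_i i \cdot h(x_i)$. Fix $i<j$
and let $x'$ now be $x$ with $x_i$ and $x_j$ interchanged. Replace each $x$ with $h(x_i)<h(x_j)$ by $x'$, unless
$x'$ is present. Let $x$ be replaced and $y$ not. If $h(y_i)<h(y_j)$, then $y'$ is present and
$d^*(x',y)=d^*(x,y')$. Otherwise, the interchange reduces neither the number of common ones nor the number of
common zeros. So Property 1 is preserved, and by our choice no word is replaced.
\end{proof}

This anticode $\cA$ is fixed until the end of Section~\ref{sec:main}. Two words $x,y$ are in \dfn{conflict} if
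$R_W(x)+R_W(y)>2D$ for every window $W$.

\begin{lemma}
\label{lem:window}
No two words of $\cA$, equal or distinct, are in conflict.
\end{lemma}
\begin{proof}
For $x,y \in \cA$, let $\nu_i$ be the number of nonzero symbols and $\omega_i$ the number of ones among $x_i,y_i$.
Then
$$
\frac{R_{(a,b)}(x)+R_{(a,b)}(y)}{2} = 2w+\varphi(a)+\psi(b), \quad
\varphi(a)=\sum_{i \leq a}(1-\nu_i), \quad \psi(b)=\sum_{i \leq b}(1-\omega_i).
$$
We modify the pair inside $\cA$ without changing $\min \varphi$ or $\min \psi$.

Suppose that $\nu_i=0$ and $\nu_j=2$ for some $i<j$, and take $j-i$ minimal. Between $i$ and $j$ we have
$\omega \leq \nu=1$. So on $\{i,\ldots,j-1\}$ both $\varphi$ and $\psi$ exceed their values at $i-1$. Interchanging
$x_i$ and $x_j$ lowers them by at most 1, and only on this range. The minima are unchanged. Repeat this while
possible.

Suppose next that $\omega_i=0$ and $\omega_j=2$ for some $i<j$, with $j-i$ minimal. Now $\nu_i \neq 0$, say
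$x_i \geq 2$. Interchanging $x_i$ and $x_j$ preserves $\varphi$ and, as before, $\min \psi$. Repeat this while
possible. Both processes stop, since symbols of higher rank move to the left.

At the end, let $a$ be the last index with $\nu_a=2$ and $b$ the last with $\omega_b=2$ (or 0 if there is none).
All the common zeros are beyond $a$, and $\omega_i \geq 1$ for $i \leq b$. Hence $-\varphi(a)$ is the size of the
common support and $-\psi(b)$ is the number of common ones. Thus $2w+\varphi(a)+\psi(b)=d^*(x,y) \leq D$.
\end{proof}

The next theorem gives the conclusion of~\cite[Proposition 1(2)]{SXK23} under an explicit condition, which does not
require $q$ to grow with $n$.

\begin{theorem}
\label{thm:dense}
If $D-w>n/\sqrt{q-2}$, then $N(D)=M(D)=g^wB(D-w)$.
\end{theorem}
\begin{proof}
Let $\rho=D-w$ and fix a coordinate $k$. Let $G$ be the set of words $x \in \cA$ for which some $y \in \cA$ has
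$x_k=y_k=1$ and $d^*(x,y)=D$. Call $I \subseteq G$ independent if $d^*(x,y)<D$ for all $x,y \in I$. For such
an $I$, remove $G$ from $\cA$ and add the $g\abs{I}$ words obtained from $I$ by writing any nonzero symbol in
coordinate $k$. These words are not in $\cA \setminus G$, by Property 1, and the result has diameter $D$. Hence
$\abs{I} \leq \abs{G}/g$.

The words of $G$ with fewer than $\rho/2$ nonzero symbols outside $[w]$ form an independent set, because
$d^*(x,y) \leq \abs{\supp{x} \cup \supp{y}}$. For $i \leq w<j$, the set $\{x \in G : x_i=0,~x_j \neq 0\}$ is
independent, because interchanging $x_i$ and $x_j$ in one of two such words increases $d^*$. There are at most
$n^2/4$ sets of the second kind, and each word of $G$ outside the first set lies in at least $\rho^2/4$ of them.
So $\abs{G} \leq (1+n^2/\rho^2)\abs{G}/g$, which forces $G=\varnothing$.

This holds for every $k$. So a word obtained from a word of $\cA$ by changing a 1 to a 2 is within distance $D$ of
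all of $\cA$, and by maximality it is in $\cA$. Changing all the ones of $x$, we get
$\abs{\supp{x} \cup \supp{y}} \leq D$ from Property 1. Now apply Theorem~\ref{thm:AK} to the supports and
use~(\ref{eq:B}).
\end{proof}

\section{Maximum Size Anticodes}
\label{sec:main}

Let $\Lambda_0$ be a sufficiently large absolute constant and let $C=4\Lambda_0^{30}$. After
Theorem~\ref{thm:dense}, two cases of Theorem~\ref{thm:main} remain. In each of them we define a parameter
$\Lambda \geq \Lambda_0$.

\begin{itemize}
\item[] {\bf Case I.} $q \geq \Lambda_0^3$ and $D-w \leq n/\sqrt{q-2}$. Let $\Lambda=q^{1/3}$.
\item[] {\bf Case II.} $q<\Lambda_0^3$. Let $\Lambda=\Lambda_0^9$, so that $q<\Lambda^{1/3}$ and $n \geq 4\Lambda^3D$.
\end{itemize}
The cases are treated together. Let $M \triangleq M(D)$ and $\eta \triangleq \Lambda^{-1/2}$. Since
$q \leq \Lambda^3$, we may assume that
\begin{equation}
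\label{eq:eta}
(9\Lambda q^3)^\eta \leq 2 .
\end{equation}
Constants in $O(\cdot)$ are absolute and do not depend on $\Lambda_0$. We often use the estimate
$(p/k)^k \leq \binom{p}{k} \leq (3p/k)^k$.

\subsection{Growth with the diameter}

\begin{lemma}
\label{lem:growth}
For every window $W=(a,b)$ and every integer $i \geq 1$ we have $\abs{\cK_W(D-i)} \leq \Lambda^{-i}M$, except
possibly in Case II when $i=1$ and $a=b$.
\end{lemma}
\begin{proof}
{\bf Case I.} First we show that $B(\rho+1) \geq \frac{\sqrt{q}}{8}B(\rho)$ for $0 \leq \rho<D-w$. Here
$\rho<\min\{w,n-w\}$, and by taking complements we may assume that $w \leq n/2$. Let $A$ attain $B(\rho)$. Each
set $S$ counted contains more than half of $A$, so some $i \in A$ lies in at least half of these sets. Replace $i$
by a point outside $S \cup A$, in at least $n/2-\rho$ ways. The new set differs from $A \setminus \{i\}$ in at
most $\rho+1$ points, and it arises at most $\rho+1$ times. The claim follows since $\rho+1 \leq n/\sqrt{q-2}$.

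Now let $E<D$ and let $W$ be proper. The words of $\cK_W(E)$ with $2u \geq b$ lie in $\cK_{(a,0)}(E)$. By symmetry,
at least half of the other words have $x_b=1$. Each of these gives $g$ words of $\cK_{(a,b-1)}(E+1)$ when $x_b$
runs over the nonzero symbols. With~(\ref{eq:B}) this yields
$$
M(E) \leq \Bigl( \frac{8}{\sqrt{q}}+\frac{2}{g} \Bigr) M(E+1) \leq M(E+1)/\Lambda .
$$

\noindent
{\bf Case II.} Let $0 \leq E \leq D-2$ and let $W$ attain $M(E)$. Then $\max\{b,c\} \geq (n-D)/2$, and
$u+1,v+1 \leq D/2$ on $\cK_W(E)$. If $b \geq c$, change a 1 in $P$ to a 2. There are $b-u$ choices, and a word of
$\cK_W(E+2)$ arises at most $u+1$ times.

If $c>b$, note that~(\ref{eq:z}) and $E<2w$ give $4z_P+2z_F<2b+f$. By averaging, some coordinate $i \leq a$ is
nonzero in at least half of the words. Move its symbol to one of the $c-v$ zero coordinates of $Z$, and reassign
$i$ to the block $Z$. The new words lie in a permuted copy of some $\cK_{W'}(E+2)$, and each arises at most $v+1$
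times.

In both situations $M(E+2) \geq \frac{n}{4D}M(E) \geq \Lambda^3M(E)$. This proves the lemma for $i \geq 2$. For
$i=1$ and $a \neq b$, Lemma~\ref{lem:basic} gives $\abs{\cK_W(D-1)} \leq qM(D-2) \leq M/\Lambda$.
\end{proof}

\subsection{Choosing the window}

A word $y$ is \dfn{sparse} for a proper window if $m_y(\ell) \leq \ell/10$ on all four rays and for all $\ell$.

\begin{lemma}
\label{lem:sparse}
There are a proper window $W$ and a word $y^* \in \cA$, sparse for $W$, such that $R_W(y^*)=D$.
\end{lemma}
\begin{proof}
For $x \in \cA$ choose a window $W_x$ which minimizes $R_W(x)$. By Lemma~\ref{lem:basic} it can be taken proper,
and by Lemma~\ref{lem:window} we have $k \triangleq D-R_{W_x}(x) \geq 0$. Let $\mu$ be the largest value of
$m_x(\ell)$, over the rays of $W_x$ and all $\ell$ with $m_x(\ell)>\ell/10$. If there is no such $\ell$, let
$\mu=0$. We need a word with $k=\mu=0$. Since $\abs{\cA} \geq M$, it suffices to show that there are fewer than $M$
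other words.

We always have $m_x(\ell) \leq \ell/10+\mu$. So~(\ref{eq:move}) gives
$R_{W'}(x) \geq D-k-4\mu+0.8\|W'-W_x\|$ for every $W'$. By Lemma~\ref{lem:window}, two words $x,y \in \cA$ with
the same pair $(k,\mu)$ satisfy
\begin{equation}
\label{eq:close}
0.8\|W_x-W_y\| \leq 2k+8\mu .
\end{equation}
Thus, with $i=k+\mu$, at most $(10i+1)^2$ windows occur for this pair.

Fix $(k,\mu)$ and the window $W$. If $\mu=0$, the words lie in $\cK_W(D-i)$. If $\mu \geq 1$, some ray has an
initial segment of length less than $10\mu$ with exactly $\mu$ marks. Move the marked symbols to the front of the
segment, keeping the order among the marked symbols and among the unmarked ones. This is a sequence of adjacent
interchanges which move a symbol of higher rank to the left, so it increases neither $u$ nor $v$. The new word
therefore lies in $\cK_{W'}(D-i)$, where $W'$ is $\mu$ steps along the ray. The original word is determined by the
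new word, the ray, and the marked positions. For the last two there are at most
$4\binom{10\mu}{\mu} \leq 4 \cdot 30^\mu$ choices. Apart from the exception in Lemma~\ref{lem:growth}, the number
of words with $i \geq 1$ is hence at most
$$
\sum_{i \geq 1} 4(i+1)(10i+1)^2 (30/\Lambda)^i M = O(M/\Lambda).
$$

The exception occurs in Case II, in two ways. The first is that $(k,\mu)=(0,1)$, $f=1$, and ray 2 or 4 is used.
By the choice of $W_x$, the first coordinate of that ray is not marked. So the mark lies in $Z$ or in $P$, where it
is also a mark of ray 3 or ray 1, respectively. We use that ray instead, and the exception is avoided.

The second is that $(k,\mu)=(1,0)$ and $W_x=(b,b)$. Let $X_b$ be the set of these words. By~(\ref{eq:close}), all
the sets are empty except perhaps two consecutive ones, $X_b \neq \varnothing$ and $X_{b+1}$. Also $b \geq 1$,
since $R_{(0,0)}=2w>D$. The words of $X_b$ have $x_b=1$, and $x_{b+1}=0$ if $b<n$. Letting $x_b$ run over the
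nonzero symbols gives $g\abs{X_b} \leq |\cK_{(b,b-1)}(D)| \leq M$. Similarly, if $b<n$, then
$\abs{X_b}+g\abs{X_{b+1}} \leq |\cK_{(b+1,b)}(D)| \leq M$. Hence $\abs{X_b}+\abs{X_{b+1}} \leq 3M/4$, and the total
is less than $M$.
\end{proof}

Fix $W$ and $y^*$ as in Lemma~\ref{lem:sparse}, and let $\cK \triangleq \cK_W(D)$. All the values of $R_W$ have
the parity of $D$. We will prove that $\cA \subseteq \cK$. Assume, for the rest of this section, that this is
false. For a word $x$, let $L(x)$ be the largest $\ell$ such that $m_x(\ell)>0.9\ell$ on some ray, or 0 if there
is none. Fix $x \in \cA \setminus \cK$ for which $L \triangleq L(x)$ is smallest, and write $R_W(x)=D+2\kappa$,
where $\kappa \geq 1$.

For a word $y$ and a ray, let $\varepsilon_y(\ell) \triangleq m_x(\ell)+m_y(\ell)-\ell$. By~(\ref{eq:move}),
\begin{equation}
\label{eq:excess}
R_{W'}(x)+R_{W'}(y)=2D+2\bigl(\kappa-\varepsilon_y(\ell_1)-\varepsilon_y(\ell_2)\bigr) \quad \text{if } R_W(y)=D.
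\end{equation}
If $y$ is sparse, then $\varepsilon_y(\ell) \leq 0$ for $\ell>L$.

\begin{lemma}
\label{lem:outside}
We have $L \geq 5$ and $\abs{\cA \setminus \cK} \leq 8\Lambda^{-0.4L}M$. In particular, $\abs{\cK} \geq (1-\eta)M$.
\end{lemma}
\begin{proof}
For $\ell \leq L$ we have $\varepsilon_{y^*}(\ell) \leq m_{y^*}(\ell) \leq L/10$. Since $x$ and $y^*$ are not in
conflict, (\ref{eq:excess}) gives $1 \leq \kappa \leq L/5$. After $L$ steps on the ray which defines $L$, we reach
a window $W'$ with $R_{W'}(x) \leq D+2\kappa-0.8L \leq D-0.4L$. The same argument applies to every
$x' \in \cA \setminus \cK$ with its own value $L(x') \geq L$. By Lemma~\ref{lem:growth}, at most
$4\Lambda^{-0.4\ell}M$ of these words have $L(x')=\ell$. Now sum over $\ell \geq L$.
\end{proof}

\subsection{The cost of a word outside $\cK$}

We show that $x$ is in conflict with $2^{-O(L)}M$ words of $\cK$. In this subsection $u,v,z,z_P,z_F$ refer to a
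word $y$, and $\bar{u},\bar{v},\bar{z},\bar{z}_F$ refer to $x$. A word $y$ is \dfn{$\lambda$-light} if
$$
R_W(y)=D, \qquad u \leq \lambda b, \qquad v \leq \lambda c, \qquad z_F \leq \lambda f .
$$
Let $Y$ be the set of $\eta$-light words which satisfy the two conditions
\begin{itemize}
\item[(a)] if $z_F>0$, then $2z_P \leq u$;
\item[(b)] if $c \geq 1$, then $f+u-z \leq \Lambda g(z+1)$.
\end{itemize}
Membership in $Y$ depends only on the type.

\begin{lemma}
\label{lem:typical}
In Case I, $\abs{Y} \geq 0.9M$. In Case II, $f \leq 1$ and $\abs{Y} \geq M/3$. If $c \geq 1$, then
\begin{equation}
\label{eq:sum}
\sum_{y \in Y} \frac{f+u-z}{g(z+1)} \leq \frac{M}{1-\eta}.
\end{equation}
\end{lemma}
\begin{proof}
We bound $\abs{\cK \setminus Y}$ with Lemma~\ref{lem:growth}. At most $\Lambda^{-2}M$ words have $R_W<D$. The words
of $\cK$ with $y_b \neq 1$ lie in $\cK_{(a,b-1)}(D-1)$, so there are at most $M/\Lambda$ of them. By symmetry and
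Markov's inequality, at most $\eta M$ words have $u>\eta b$. The same holds for $v>\eta c$, and in Case I for
$z_F>\eta f$.

In Case II we have $f \leq 1$, since otherwise $\abs{\cK} \leq q^2M(D-2)<M/2$. Suppose that $f=1$. A word of $\cK$
with $y_a=0$ has $R_{(b,b)} \leq D-1$, which forces $b \geq 1$. If also $y_b=1$, it gives $g$ words of
$\cK_{(b,b-1)}(D)$. So at most $M/2+M/\Lambda$ words have $z_F>0$.

Condition (a) can fail for an $\eta$-light word only in Case I with $f \geq 1$. There, at most $M/\Lambda$ words of
$\cK$ have $y_a=0$. In a word with $y_a \neq 0$ and $2z_P>u$, set $y_a=0$ and change a zero of $P$ to a symbol
larger than 1. There are $(g-1)z_P$ choices. The new word is in $\cK$, and it arises at most
$g(u-z_P+1) \leq gz_P$ times. So at most $3M/\Lambda$ words violate (a).

Let $c \geq 1$. In an $\eta$-light word with $y_{a+1}=0$, set $y_{a+1}=1$. Then replace by 0 either a nonzero
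symbol of $F$ or a symbol of $P$ larger than 1. There are $f+u-z$ choices, and a new word arises at most $g(z+1)$
times. When coordinate $a+1$ is reassigned to $P$, the new words lie in a permuted copy of $\cK_{(a+1,b+1)}(D)$.
In each $\eta$-light type, at least a fraction $1-\eta$ of the words have $y_{a+1}=0$. This proves~(\ref{eq:sum}),
even with the sum taken over all $\eta$-light words. Hence at most $2M/\Lambda$ of them violate (b). The bounds on
$\abs{Y}$ now follow from $\abs{\cK} \geq (1-\eta)M$.
\end{proof}

If $x$ marks almost a whole block, then the marks of $x$ and $y$ may be forced to overlap. The forced overlaps are
$$
\alpha=\max\{0,\bar{u}+u-b\}, \quad \beta=\max\{0,\bar{v}+v-c\}, \quad \gamma=\max\{0,\bar{z}_F+z_F-f\}.
$$
A word $y$ is \dfn{good} if it is $2\eta$-light and $2\alpha+\beta+\gamma<\kappa$. This also depends only on the
type.

\begin{lemma}
\label{lem:good}
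There are at least $2^{-O(L)}M$ good words.
\end{lemma}
\begin{proof}
Call $P$, $Z$, or $F$ saturated if $\bar{u}>(1-2\eta)b$, $\bar{v}>(1-2\eta)c$, or $\bar{z}_F>(1-2\eta)f$,
respectively. A saturated block has size at most $L$. For a $2\eta$-light word, the overlap in an unsaturated block
is 0. Let $\sigma$ be the total size of the saturated blocks. On $Y$ we have
$2\alpha+\beta+\gamma \leq 2\eta\sigma$. So if $\kappa>2\eta\sigma$, then all of $Y$ is good. Assume that
$1 \leq \kappa \leq 2\eta\sigma$. By~(\ref{eq:z}), every $y \in Y$ satisfies
\begin{equation}
\label{eq:kappa}
\kappa=(\bar{u}+\bar{v})-(u+v)=(\bar{u}+\bar{z})-(u+z).
\end{equation}

We remove the marks of $y$ from the saturated blocks by operations which preserve the weight and $R_W$. For a fixed
type of $y$, we compare the number of ways to apply an operation with the number of ways to undo it. The second
number will be at most $2^{O(L)}$ times the first. Each entry of the type changes by at most $L$, so a new word
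comes from $O(L^4)$ types. Hence each operation reduces the number of words by a factor of at most $2^{O(L)}$.

\medskip\noindent
{\bf Case 1.} $P$ is saturated.

If $Z$ is saturated too, then~(\ref{eq:kappa}) gives $\kappa \geq (1-3\eta)(b+c)$. If $F$ is saturated too, it gives
$\kappa \geq (1-4\eta)(b+f)$. If one or both of these happen, then $\kappa \geq \sigma/3$, which is false. So
$\sigma=b$, and~(\ref{eq:kappa}) gives $v \geq \bar{u}-u-\kappa \geq b/2$ and $z_F \geq \bar{u}-2u-\kappa \geq b/2$.

Fill $P$ with ones, change $u$ zeros of $Z$ to ones, and change $k=u+z_P$ nonzero symbols of $F$ to zeros. Since
$u \leq v$ and $k \leq z_F$, the new word is $2\eta$-light, and it is good. The operation can be applied in
$\binom{c-v}{u}\binom{f-z_F}{k}$ ways and undone in at most $\binom{v+u}{u}\binom{z_F+k}{k}2^bq^{3u}$ ways.
By~(\ref{eq:eta}), the ratio is at most $4^b \leq 4^L$.

\medskip\noindent
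{\bf Case 2.} $P$ is not saturated.

By~(\ref{eq:kappa}), $u \geq (1-3\eta)c-\kappa$ if $Z$ is saturated, and $2u \geq (1-3\eta)f-\kappa$ if $F$ is
saturated. Hence $u \geq \sigma/4$ on $Y$, and in particular $b \geq 1$.

Suppose that $Z$ is saturated. We claim that $a \geq w$. Otherwise $z+1 \leq v \leq \eta c$ on $Y$,
by~(\ref{eq:z}). Also $\bar{u}+f \geq \bar{z} \geq \bar{v}-v$, so
$$
u+f=\bar{u}+f+\bar{v}-v-\kappa \geq 2(1-3\eta)c-2\eta(c+f).
$$
Thus $f+u-z \geq 1.9c$, and~(\ref{eq:sum}) gives
\begin{equation}
\label{eq:one}
\sum_{y \in Y} \frac{c}{gv} \leq \frac{M}{1.9(1-\eta)}.
\end{equation}
In Case II every term is at least $1/(g\eta) \geq \Lambda^{1/6}$, which contradicts $\abs{Y} \geq M/3$. In Case I,
consider the words of $Y$ with $y_{a+1} \neq 0$ and $y_b=1$. They form at least a fraction $(1-\eta)v/c$ of their
type, and each gives $g$ words of $\cK_{(a+1,b-1)}(D)$. So $\sum_{y \in Y} gv/c \leq M/(1-\eta)$. Adding this
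to~(\ref{eq:one}) and using $t+1/t \geq 2$, we get $2\abs{Y}<1.6M$, which contradicts $\abs{Y} \geq 0.9M$. The claim
is proved, and so $z \geq v$.

Now fill $Z$ with zeros, and write the symbol 2 in place of $v$ zeros of $[a]$ and $v$ ones of $P$. This can be
applied in $\binom{z}{v}\binom{b-u}{v}$ ways and undone in at most $\binom{f+u}{v}\binom{u+v}{v}2^cq^v$ ways. We
have $v \leq \eta\sigma \leq u$, so $u+v \leq 2\eta b \leq b-u$. If $v \geq 1$, then (b) gives
$f+u \leq 3\Lambda qz$. So the ratio is at most $2^c(9\Lambda q^2)^v \leq 4^c$, by~(\ref{eq:eta}). The operation
does not decrease $u$ and does not increase $z_P$ or $z_F$.

Let $Y'$ be the set of $2\eta$-light words which satisfy (a) and $u \geq \sigma/4$, and which have $v=0$ if $Z$ is
saturated. We have shown that $\abs{Y'} \geq 2^{-O(L)}M$ (if $Z$ is not saturated, then $Y \subseteq Y'$). If $F$
is not saturated, then all of $Y'$ is good. If $F$ is saturated, the words of $Y'$ with $z_F=0$ are good. Each other
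word has at least $u/2$ symbols larger than 1 in $P$, by (a), and $z_F \leq 2\eta\sigma \leq u/2$. Change $z_F$ of
these symbols to zeros, and change the zeros of $F$ to the symbol 2. The new word is good. This can be applied in
$\binom{u-z_P}{z_F}$ ways and undone in at most $2^f\binom{u}{z_F}$ ways, and the ratio is at most
$12^f \leq 12^L$.
\end{proof}

\begin{lemma}
\label{lem:conflict}
At least $2^{-O(L)}M$ words of $\cK$ are in conflict with $x$.
\end{lemma}
\begin{proof}
First we show that at least a quarter of the good words are sparse. The initial averages of an exchangeable
$0/1$ sequence with mean $p$ form a reverse martingale. By Doob's maximal inequality, one of them exceeds $1/10$
with probability at most $10p$. Take a uniformly random word of a good type. Sparseness fails on ray 1, on ray 3, or
on the part of ray 4 in $F$ with probability at most $60\eta$. It fails on the part of ray 2 in $F$ with probability
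at most $10/g$ in Case I, and at most $1/2$ in Case II, where $f \leq 1$. Beyond $F$, the marks of rays 2 and 4 are
also marks of rays 3 and 1, respectively. So no other failure is possible, and the assertion follows.

Let $y$ be good and sparse. Take the first $L+1$ coordinates of each of the rays 1, 3, and 4 (the whole ray, if it
is shorter), and cut them at the borders of the blocks. This gives at most four intervals. Sort the symbols in each
interval in turn, so that $h$ is nondecreasing from left to right and symbols of equal rank keep their order. Then
change every 1 among the first $L$ coordinates of ray 2 to a 2. These steps preserve the type and increase no
$m_y(\ell)$. A resulting word $y'$ arises from at most $3^{4(L+1)}2^L$ words~$y$.

On ray 2 we have $\varepsilon_{y'} \leq 0$, and on every ray $\varepsilon_{y'}(\ell) \leq 0$ for $\ell>L$. Just after
an interval of a ray is sorted, the marks of that ray are at its far end. Along the interval, $\varepsilon$ is then
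first nonincreasing and afterwards nondecreasing, so it is largest at one of the ends. Later steps do not
increase it. An end is $\ell=0$, $\ell=L+1$, or the end of a block, where $\varepsilon$ depends only on the type. It
follows that $\varepsilon_{y'} \leq \alpha$ on ray 1, $\varepsilon_{y'} \leq \beta$ on ray 3, and
$\varepsilon_{y'} \leq \gamma+\alpha$ on ray 4. Since $2\alpha+\beta+\gamma<\kappa$, (\ref{eq:excess}) shows that $y'$ is
in conflict with $x$. The lemma now follows from Lemma~\ref{lem:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:window}, the words in conflict with $x$ are not in $\cA$. So Lemmas~\ref{lem:outside}
and~\ref{lem:conflict} give
$$
\abs{\cA} \leq \abs{\cK}-2^{-O(L)}M+8\Lambda^{-0.4L}M<M ,
$$
when $\Lambda_0$ is large enough. This contradicts $N(D) \geq M$. Hence $\cA \subseteq \cK$ and $N(D)=M(D)$.
\end{proof}

\section{Diameter Perfect Constant-Weight Codes}
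\label{sec:codes}

In two ranges the optimal window is simple enough to reveal the structure of every diameter perfect code. In this
section $C'$ is a sufficiently large absolute constant.

\subsection{Long codes over any alphabet}

For $0 \leq s \leq r \leq w$, let $\cA(r,s)$ be the set of words in $\J_q(n,w)$ which start with $s$ ones, followed
by $r-s$ nonzero symbols. These anticodes were introduced and compared with each other in~\cite{WEKS26}. We have
$$
\cA(r,s)=\cK_{(r,s)}(2w-r-s), \qquad \abs{\cA(r,s)}=\binom{n-r}{w-r}g^{w-s}.
$$

\begin{theorem}
\label{thm:long}
Let $n \geq C'w^2$, $q \geq 3$, and $T=2w-D$. Then $N(D)=\max_{r+s=T}\abs{\cA(r,s)}$. The anticode $\cA(r,s)$,
$r+s=T$, is of maximum size if and only if both of the following hold.
\begin{enumerate}
\item If $r \geq s+2$, then $q-1 \geq \frac{n-r+1}{w-r+1}$.
\item If $s \geq 1$ and $r<w$, then $q-1 \leq \frac{n-r}{w-r}$.
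\end{enumerate}
\end{theorem}
\begin{proof}
Let $H=\max_{r+s=T}\abs{\cA(r,s)}$ and $\theta=w/n$. By Theorem~\ref{thm:main}, $N(D)=\abs{\cK_W(D)}$ for some
proper $W$. If $f$ and $D$ have different parities, then $\cK_W(D)=\cK_W(D-1)$ is contained in $\cK_{W'}(D)$ for
an adjacent proper window $W'$. So we may assume that $a+b=T+2k$ for an integer $k$. By~(\ref{eq:z}), $\cK_W(D)$
is defined by $u+z \leq k$. If $k=0$, it is $\cA(a,b)$. We show that $k \geq 1$ implies $\abs{\cK_W(D)}<H$.

Divide $\cK_W(D)$ into classes according to the positions of the zeros in $[a]$ and of the ones in $P$. A class has
at most $\abs{\cA(r,s)}$ words, where $r=a-z$ and $s=b-u$. Since $T+k \leq r+s \leq 2w$, we have $a \leq 4w$. Let
$r'=\max\{\lceil T/2 \rceil,T-s\}$ and $s'=T-r'$. Then $0 \leq s' \leq r' \leq r$ and $s' \leq s$, so
$\abs{\cA(r,s)} \leq \theta^{r-r'}g^{s'-s}H$. Moreover,
$$
r-r' \geq \min\{k,~k-z+\lfloor f/2 \rfloor\} \geq i, \quad \text{where} \quad i \triangleq u+\min\{z_F,f-z_F\}.
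$$
At most $2(i+1)(8w)^i$ classes have a given $i$. So the classes with $i \geq 1$ contain $O(w^2/n)H$ words. There
are at most two classes with $i=0$. If $z=0$, then $r-r' \geq 1$ and the class has at most $\theta H$ words. The
other class has at most $H/2$ words, since $r+s>T$. The total is less than $H$.

Finally, the ratio $\abs{\cA(r+1,s-1)}/\abs{\cA(r,s)}=g(w-r)/(n-r)$ decreases with $r$. So $(r,s)$ attains $H$ if
and only if neither of its neighbors is larger, and these are the two conditions.
\end{proof}

The anticodes $\cA^{\text{s}}(n,w,t)$ and $\cA^{\text{m}}(n,w,\delta)$ of~\cite{Etz22} are $\cA(t,t)$ and, up to the
order of the coordinates, $\cA(w,w-\delta)$. This answers Problem 9 of~\cite{Etz22} in the present range.

\begin{corollary}
Let $n \geq C'w^2$. For $1 \leq t<w$, $\cA^{\textup{s}}(n,w,t)$ is of maximum size if and only if
$q-1 \leq \frac{n-t}{w-t}$. For $2 \leq \delta \leq w$, $\cA^{\textup{m}}(n,w,\delta)$ is of maximum size if and
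only if $q \geq n-w+2$.
\end{corollary}

The order $w^2$ in Theorem~\ref{thm:long} cannot be reduced. For $T=\lfloor w/2 \rfloor$ and large $q$, the best
$\cA(r,s)$ is $\cA(T,0)$, and by~\cite{AhKh97} it is not of maximum size when $2w \leq n<(T+1)(w-T+1)$.

A code is an \dfn{$(r,s)$-design of index one} if, for any $r$ coordinates and any nonzero values on $s$ of them,
exactly one codeword is nonzero on the $r$ coordinates and takes these values. The notion is due to Nozaki and
Watanabe. See Misawa and Tanaka~\cite{MiTa26}, where it is also related to equality in~(\ref{eq:bound}) for the
anticode $\cA(r,s)$. The new part of the next statement is that there are no other diameter perfect codes.

\begin{corollary}
\label{cor:long}
Let $n \geq C'w^2$ and $q \geq 3$. A code in $\J_q(n,w)$ with minimum distance $D+1$ is $D$-diameter perfect if and
only if it is an $(r,s)$-design of index one for some $r+s=2w-D$. Such a pair satisfies the two conditions of
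Theorem~\ref{thm:long}.
\end{corollary}
\begin{proof}
Consider the images of $\cA(r,s)$ under permutations of the coordinates and of the nonzero symbols in each
coordinate. Each image contains at most one codeword, and the average number is
$\abs{\cC}\abs{\cA(r,s)}/\abs{\J_q(n,w)}$. So $\cC$ is an $(r,s)$-design of index one exactly when it
attains~(\ref{eq:bound}) with $\cA(r,s)$. Now apply Theorem~\ref{thm:long}.
\end{proof}

The case $r=s$ gives the generalized Steiner systems [{\bf F3}], the case $r=w$ gives [{\bf F4}]--[{\bf F6}], and
the case $s=0$ gives [{\bf F5$'$}].

\subsection{Large alphabets and any weight}

\begin{theorem}
\label{thm:large}
Let $q \geq C'n$. Then $N(D)=g^D$ if $D \leq w$, and $N(D)=g^wB(D-w)$ if $D \geq w$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:dense} we may assume Case I. Let $W$ attain $M(D)=N(D)$, and let $\theta=(n+1)/g$. A set at
distance $\rho+1$ from $A$ is at distance $\rho$ from one of the $n$ neighbors of $A$. So
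$B(\rho+1) \leq (n+1)B(\rho)$ for $\rho \geq 0$, and $B(0)=1$. A word with $s=b-u$ ones in $P$ has
$R_W(x)=w+\abs{\supp{x} \triangle [a]}+u-s$. The number of such words in $\cK_W(D)$ is therefore at most
\begin{equation}
\label{eq:layer}
n^{\min\{s,u\}} g^{w-s} B(D-w+s-u).
\end{equation}

Let $D \geq w$ and suppose that $b \geq 1$. Then~(\ref{eq:layer}) is at most $\theta^s g^wB(D-w) \leq \theta^sM(D)$.
The words with $s=0$ lie in $\cK_{(a,0)}(D-1)$, so there are at most $M(D)/\Lambda$ of them. The total is less than
$M(D)$. Hence $b=0$, and~(\ref{eq:B}) applies.

Let $D<w$, and put $i=D-w+s$. A word exists only if $i \geq u$, and then~(\ref{eq:layer}) is at most $\theta^ig^D$.
Since $M(D) \geq \abs{\cA(w,w-D)}=g^D$, some word has $i=0$. For this word $u=0$ and $\supp{x}=[a]$. So
$W=(w,w-D)$ and $M(D)=g^D$.
\end{proof}

\begin{corollary}
\label{cor:large}
Let $q \geq C'n$ and let $\cC$ be a $D$-diameter perfect code in $\J_q(n,w)$. If $D \leq w$, then every $w$
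coordinates support exactly $(q-1)^{w-D}$ codewords. If $D>w$, then the supports of the codewords are distinct and
form a $(D-w)$-diameter perfect code in the Johnson scheme.
\end{corollary}
\begin{proof}
If $D \leq w$, then $\abs{\cC}=\binom{n}{w}g^{w-D}$, and by the Singleton bound no support carries more than
$g^{w-D}$ codewords. If $D>w$, we argue as in~\cite[Proposition 1(3)]{SXK23}. The union of the supports of two
codewords has more than $D$ points, so their Johnson distance exceeds $D-w$. There are $\binom{n}{w}/B(D-w)$
supports, and $B(D-w)$ is the size of an anticode with Johnson diameter $D-w$.
\end{proof}

The codes of the first kind are those of [{\bf F4}]--[{\bf F6}], or orthogonal arrays from [{\bf F1}] when $w=n$.
A recent preprint of Wang, Li, and Shi~\cite{WLS26} proves that every diameter perfect code in the Johnson scheme
with at least two codewords is a Steiner system or the complement of one. Given that result, which is used
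nowhere else in this paper, the codes of the second kind are those of [{\bf F5$'$}] and [{\bf F5$''$}]. The known
list of families is then complete for $q \geq C'n$.

\section{Conclusions and Open Problems}
\label{sec:conclude}

The size of a largest anticode in $\J_q(n,w)$, and with it the strongest form of the code-anticode bound, has been
determined for $qn \geq CD$. This covers all parameters over all but finitely many alphabets. The diameter perfect
codes have been characterized for $n \geq C'w^2$ and for $q \geq C'n$. The following problems are not solved here.

\begin{enumerate}
\item We conjecture that $N(D)=M(D)$ for every $q \geq 3$ and all $n$, $w$, and $D$. Our proof needs $M(D)$ to grow
by a large factor with $D$, and this fails for a small alphabet when $D$ is comparable to $n$.

\item Theorem~\ref{thm:main} gives the maximum size and an anticode which attains it. Find all the anticodes of
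this size.

\item Corollary~\ref{cor:long} describes the structure of the codes, but it does not decide their existence. For
which parameters with $0<s<r<w$ is there an $(r,s)$-design of index one with minimum distance $2w-r-s+1$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AhKh97} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets,
\emph{European J. Combin.} 18 (1997), 125--136.

\bibitem{AhKh98} R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces -- optimal anticodes,
\emph{Adv. in Appl. Math.} 20 (1998), 429--449.

\bibitem{ABCR26} A. Akhiiarov, P. Boyvalenkov, D. Cherkashin, and A. Raigorodskii, Envelopes of upper bounds for
nonbinary constant-weight and constant-composition codes, arXiv:2609.23869.

\bibitem{Del73} P. Delsarte, An algebraic approach to the association schemes of coding theory,
\emph{Philips Res. Rep. Suppl.} 10 (1973).

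\bibitem{EKR61} P. Erd\H{o}s, C. Ko, and R. Rado, Intersection theorems for systems of finite sets,
\emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{Etz22} T. Etzion, Non-binary diameter perfect constant-weight codes, arXiv:2109.00613.

\bibitem{Fra87} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987},
Cambridge University Press, 81--110.

\bibitem{MiTa26} R. Misawa and Y. Tanaka, $(r,s)$-designs in the nonbinary Johnson scheme: constructions and linear
codes, arXiv:2611.16256.

\bibitem{SXK23} M. Shi, Y. Xia, and D. S. Krotov, A family of diameter perfect constant-weight codes from Steiner
systems, \emph{J. Combin. Theory Ser. A} 200 (2023), 105790.

\bibitem{WEKS26} X. Wang, T. Etzion, D. S. Krotov, and M. Shi, Maximum size $t$-intersecting families and anticodes,
\emph{Electron. J. Combin.} 33(1) (2026), P1.15.

\bibitem{WLS26} X. Wang, S. Li, and M. Shi, A complete classification of diameter-perfect codes in Johnson space,
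arXiv:2612.48149.

\end{thebibliography}

\end{document}
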